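\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Robust Regression and Regularization:\\ An Exact Characterization}
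\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Caramanis and Mannor showed that robust least squares with
feature-wise disturbances is Lasso. This paper determines all cases in
which robust regression is a regularization method. The uncertainty
set is any compact set of matrices, and the loss is any convex
function that is positive except at the origin, where it is zero. We
ask only that, on each data set, some robust solution lie on the
regularization path of some fixed loss and some fixed penalty. The
penalty may be an arbitrary function, and its weight may depend on the
data. It is shown that this happens if and only if the worst-case loss
is, up to an increasing transformation, the sum of a convex loss and a
sublinear penalty. An explicit condition on the support function of
the uncertainty set decides which case occurs.

As consequences, we find all uncertainty sets that produce Lasso, we
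show that no penalized estimator reproduces adversarial training, and
we show that the powers $|t|^p$ are the only differentiable
sample-wise losses for which an equivalence is possible. Finally, for
symmetric uncertainty sets and $\ell^p$ loss, regularization
approximates the robust optimum within the factor
$2^{\max\{1/p,1-1/p\}}$, and no other penalty achieves a better
dimension-free factor.
\end{abstract}

\section{Introduction}
We study the fitting of a vector $\bb\in\R^n$ by a combination $A\bx$
of the columns of $A\in\R^{n\times m}$. Rows of $A$ are samples and
columns are features. There are two standard ways to make the fit less
sensitive to the data. Regularization adds a penalty on $\bx$ to the
loss, as in Lasso \cite{Tibshirani}. Robust regression minimizes the
largest loss over a set $\U$ of disturbances of $A$.

Sometimes the two coincide. El Ghaoui and Lebret \cite{EL} connected
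disturbances of bounded Frobenius norm with Tikhonov regularization.
Xu, Caramanis and Mannor \cite[Theorem~1]{XCM} proved that if column
$i$ may be disturbed by any vector of length at most $c_i$, then
\begin{equation}\label{eq.xcm}
\max_{\Delta\in\U}\|\bb-(A+\Delta)\bx\|_2
=\|\bb-A\bx\|_2+\sum_{i=1}^m c_i|x_i|.
\end{equation}
They extended this identity to other norms and to certain coupled
constraints on the columns.

The closest work on the limits of such identities is that of Bertsimas
and Copenhaver \cite{BC}. They prove the analogue of (\ref{eq.xcm})
for balls of induced norms. For $\ell^p$ loss, they decide when it
holds for balls of entrywise, Schatten and induced $\ell^q$-to-$\ell^r$
norms. They also give an example in which the robust solution is off
the regularization path of the natural penalty. There is a parallel
theory for Wasserstein balls, where an identity for Lasso was proved
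in \cite{BKM}. Wu, Li and Mao \cite{WLM} classify the scalar losses
for which a Wasserstein ball gives an identity of a prescribed form,
and \cite{ZMW} contains a related classification with an optimized
intercept. For adversarial training and its Wasserstein relatives,
\cite{RZBS,SVR} identify regimes in which the solution agrees with
that of a classical estimator.

These classifications treat particular families of uncertainty sets,
and they compare objective values. But two different objectives can
define the same estimator. The failure of (\ref{eq.xcm}) leaves open
whether a different penalty, a different loss, or a data-dependent
regularization coefficient would reproduce the robust solutions. We
settle this question for every compact uncertainty set. The results
are arranged as follows.
\begin{itemize}
\item Section~\ref{sec.main} gives the characterization. Robust
solutions lie on a regularization path for all data only if an
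identity like (\ref{eq.xcm}) holds. Otherwise, provided that no
combination of features is left undisturbed, every proposed pair of
loss and penalty fails on an open set of data.
Section~\ref{sec.necessity} contains the main part of the proof.
\item Section~\ref{sec.norm} treats norm losses. It includes a
converse to (\ref{eq.xcm}), which lists all uncertainty sets whose
robust solutions are Lasso solutions.
\item Section~\ref{sec.loss} determines the differentiable losses that
admit an equivalence. The Huber loss, for example, admits none.
\item Section~\ref{sec.approx} finds the best dimension-free factor
within which regularization approximates robust $\ell^p$ regression
over symmetric uncertainty sets.
\end{itemize}

Three ingredients of the main proof have precedents in other
subjects. The obstruction in Definition~\ref{def.crossed} is a
violation of Samuelson's weak axiom of revealed preference
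\cite{Samuelson}. The tangent-line argument of Lemma~\ref{lem.tangent}
resembles the proofs of necessity in the representer theorem
\cite{AMP,DS}. Lemma~\ref{lem.semigroup} uses the semigroup and
concavity properties of parallel bodies familiar from convex geometry
\cite{Schneider}.

{\bf Notation}. Vectors are written in boldface, $\be_i$ is a standard
basis vector, and $\one$ is the all-ones vector. The columns of a
disturbance $\Delta$ are $\bd_1,\dots,\bd_m$, and
$\U\bx\triangleq\{\Delta\bx\,|\,\Delta\in\U\}$. A function is
\emph{sublinear} if it is convex and positively homogeneous. Standard
facts about convex functions can be found in \cite{Rockafellar}.

\section{Robust Regression with Arbitrary Disturbance}\label{sec.main}
In this section we make precise what it means for robust regression to
be a regularization method, and we state when it is one.

\subsection{Formulation}
Fix $n\geq2$, $m\geq1$ and a non-empty compact set
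$\U\subseteq\R^{n\times m}$. We do not assume that $\U$ is convex or
symmetric, or that it contains $0$. A \emph{data set} is any pair
$(A,\bb)\in\R^{n\times m}\times\R^n$.

\begin{definition}
A \emph{loss} is a convex function $g:\R^n\to\R$ with $g(\zero)=0$ and
$g(\bz)>0$ for all $\bz\neq\zero$.
\end{definition}

Norms, their powers, and the Huber, quantile and expectile losses are
examples. A loss is continuous, has compact sublevel sets, and
increases strictly along each ray from the origin. It is not constant
on any non-empty open set, since such a set would consist of
minimizers.

Given a loss $g$, the robust regression problem is
\begin{equation}\label{eq.robust}
\min_{\bx\in\R^m}\varphi(\bb-A\bx,\bx),\qquad\mbox{where}\quad
\varphi(\bz,\bx)\triangleq\max_{\Delta\in\U}g(\bz-\Delta\bx).
\end{equation}
The function $\varphi$ is finite and jointly convex. We call the
minimizers of (\ref{eq.robust}) \emph{robust solutions}. Let
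\[
N_A\triangleq\{\bx\,|\,(A+\Delta)\bx=\zero\ \ \forall\Delta\in\U\},
\qquad
V\triangleq\{\bx\,|\,\Delta\bx=\zero\ \ \forall\Delta\in\U\}.
\]
The objective in (\ref{eq.robust}) is invariant under translation by
$N_A$ and has compact sublevel sets on $N_A^\perp$. So robust
solutions always exist, and they form a compact set when
$N_A=\{\zero\}$. We also write
\[
\sigma(\bu,\bx)\triangleq\max_{\Delta\in\U}\big(-\bu^\top\Delta\bx\big).
\]

\begin{definition}
Let $\ell$ be a loss and let $r:\R^m\to\R$ be any function. A point
$\bx$ is \emph{on the $(\ell,r)$-path} of $(A,\bb)$ if
\[
r(\bx')\leq r(\bx)\quad\Longrightarrow\quad
\ell(\bb-A\bx')\geq\ell(\bb-A\bx).
\]
\end{definition}

The path contains every minimizer of $\ell(\bb-A\bx)+\lambda r(\bx)$
for every $\lambda\geq0$. It also contains every minimizer of
$\ell(\bb-A\bx)$ subject to $r(\bx)\leq t$, for every $t$. Hence it
contains the output of any rule for tuning the coefficient. The
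penalty $r$ need not be convex, continuous or even measurable.

\subsection{The Characterization}
\begin{theorem}\label{thm.main}
For every loss $g$ and every non-empty compact $\U$, the following are
equivalent.
\begin{enumerate}
\item[(a)] There are a loss $\ell$ and a function $r$ such that, for
every data set, at least one robust solution is on the
$(\ell,r)$-path.
\item[(b)] There are a loss $d$, a non-negative sublinear function
$h$, and a continuous strictly increasing function
$\psi:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq.split}
\varphi(\bz,\bx)=\psi\big(d(\bz)+h(\bx)\big)
\qquad\mbox{for all }\bz\in\R^n,\ \bx\in\R^m.
\end{equation}
\item[(c)] We have $g=\psi\circ d$ for some loss $d$ and some
continuous strictly increasing $\psi$, and for each $\bx$ the number
$\sigma(\nabla d(\bz),\bx)$ is the same at all points $\bz$ where $d$
is differentiable.
\end{enumerate}
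If these conditions hold, the robust solutions are exactly the
minimizers of $d(\bb-A\bx)+h(\bx)$. If they fail and $V=\{\zero\}$,
then for every loss $\ell$ and every function $r$ there is a non-empty
open set of data sets on which no robust solution is on the
$(\ell,r)$-path.
\end{theorem}

When the conditions hold we say that $(g,\U)$ is \emph{regularizing}.
The substance of the theorem is that (a) implies (b). It rests on a
certificate that rules out all penalties at once.

\begin{definition}\label{def.crossed}
Two data sets $(A_1,\bb_1)$ and $(A_2,\bb_2)$ are
\emph{$\ell$-crossed} if, for every robust solution $\bx_1$ of the
first and every robust solution $\bx_2$ of the second,
\begin{equation}\label{eq.crossed}
\ell(\bb_1-A_1\bx_2)<\ell(\bb_1-A_1\bx_1),\qquad
\ell(\bb_2-A_2\bx_1)<\ell(\bb_2-A_2\bx_2).
\end{equation}
\end{definition}

In words, exchanging the two solutions improves both fits. Then
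$\bx_1$ and $\bx_2$ cannot both be on the $(\ell,r)$-paths of their
data sets, for this would give $r(\bx_2)>r(\bx_1)$ and
$r(\bx_1)>r(\bx_2)$.

\begin{proposition}\label{prop.crossed}
Suppose that $V=\{\zero\}$ and that (b) fails. Then for every loss
$\ell$ there are two $\ell$-crossed data sets with
$N_{A_1}=N_{A_2}=\{\zero\}$.
\end{proposition}

We prove the proposition in Section~\ref{sec.necessity}, and now
deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Assume (b). The robust solutions are then the minimizers of
$d(\bb-A\bx)+h(\bx)$, so (a) holds with $(\ell,r)=(d,h)$. Setting
$\bx=\zero$ in (\ref{eq.split}) gives $g=\psi\circ d$, and hence
\begin{equation}\label{eq.additive}
\max_{\Delta\in\U}d(\bz-\Delta\bx)=d(\bz)+h(\bx).
\end{equation}
Let $d$ be differentiable at $\bz$. Replace $\bx$ by $t\bx$ in
(\ref{eq.additive}) and let $t\downarrow0$. Since $\U$ is bounded, the
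left side is $d(\bz)+t\sigma(\nabla d(\bz),\bx)+o(t)$. Thus
$\sigma(\nabla d(\bz),\bx)=h(\bx)$, which gives (c).

Assume (c), and call the common value $h(\bx)$. It is sublinear in
$\bx$. The convex function $d$ is locally Lipschitz and differentiable
on a dense set $D$, so it is the supremum of its tangent planes at
points of $D$. Exchanging two suprema,
\[
\max_{\Delta\in\U}d(\bz-\Delta\bx)
=\sup_{\bw\in D}\big\{d(\bw)+\nabla d(\bw)^\top(\bz-\bw)
+\sigma(\nabla d(\bw),\bx)\big\}=d(\bz)+h(\bx).
\]
Taking $\bz=\zero$ shows that $h\geq0$. So (b) holds.

Now suppose that (b) fails, and fix a loss $\ell$. Then $\U\neq\{0\}$,
so $V\neq\R^m$. Let $P$ be the orthogonal projection onto $V^\perp$.
Since $\varphi(\bz,\bx)=\varphi(\bz,P\bx)$, condition (b) also fails
when $\bx$ is restricted to $V^\perp$. Proposition~\ref{prop.crossed}
applies to the restricted problem and gives $\ell$-crossed data sets
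$(A_i,\bb_i)$. The data sets $(A_iP,\bb_i)$ are $\ell$-crossed for the
original problem. As $\ell$ was arbitrary, (a) fails.

Finally, let $V=\{\zero\}$. The sets $S_1,S_2$ of robust solutions of
the pair in Proposition~\ref{prop.crossed} are compact. Let
$S_i^\varepsilon$ be the closed $\varepsilon$-neighborhood of $S_i$.
For small $\varepsilon$, the inequalities (\ref{eq.crossed}) hold on
$S_1^\varepsilon\times S_2^\varepsilon$, and they continue to hold
there under small changes of the data. The $i$th robust objective is
strictly larger on the boundary of $S_i^\varepsilon$ than at a fixed
point of $S_i$. This too persists under small changes of the data, and
by convexity it keeps all robust solutions inside $S_i^\varepsilon$.
Hence there are non-empty open sets $O_1,O_2$ of data sets such that
every pair in $O_1\times O_2$ is $\ell$-crossed. Given $r$, if some
member of $O_1$ has a robust solution on its $(\ell,r)$-path, then no
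member of $O_2$ does. So $O_1$ or $O_2$ is the required set.
\end{proof}

\begin{remark}\label{rem.psi}
No search over $\psi$ is needed to check (c). Suppose that (b) holds
and $\bx_0\notin V$. By (\ref{eq.additive}), $h(\bx_0)>0$, and we may
rescale $d$ and $h$ so that $h(\bx_0)=1$. Then
$\psi(t)=\varphi(\zero,t\bx_0)$ and $d=\psi^{-1}\circ g$.
\end{remark}

\begin{remark}
The last assertion of the theorem needs some condition on $V$. If
$\dim V\geq n$, then for a dense set of matrices $A$ there is an
$\bx\in V$ with $A\bx=\bb$. This is a robust solution, and it is on
every path.
\end{remark}

\section{Necessity}\label{sec.necessity}
This section proves Proposition~\ref{prop.crossed} in contrapositive
form. Throughout, $V=\{\zero\}$, $\ell$ is a fixed loss, and we assume
\begin{equation}\label{eq.H}
\mbox{there is no $\ell$-crossed pair with }N_{A_1}=N_{A_2}=\{\zero\}.
\end{equation}
We first show that $\varphi(\bz,\bx)$ depends on $\bz$ only through
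$g(\bz)$. We then show that any such dependence has the form
(\ref{eq.split}).

\subsection{Steep Rank-one Designs}
We begin by disposing of a degenerate case.

\begin{lemma}\label{lem.compact}
The function $\varphi$ has compact sublevel sets, and $N_A=\{\zero\}$
for every $A$.
\end{lemma}
\begin{proof}
Fix $\Delta_0\in\U$ and let
$W\triangleq\{\bx\,|\,\Delta\bx=\Delta_0\bx\ \forall\Delta\in\U\}$.
Note that $N_A\subseteq W$ for every $A$. Suppose that $W$ contains
some $\bw\neq\zero$. Then $\by\triangleq\Delta_0\bw\neq\zero$, because
$V=\{\zero\}$. Let $P_W$ be the orthogonal projection onto $W$, and
take
\[
(A_1,\bb_1)=(\Delta_0P_W,\,2\by),\qquad
(A_2,\bb_2)=(-\tfrac12\Delta_0P_W,\,\by).
\]
On $W$, the matrix $A_i+\Delta$ acts as a non-zero multiple of
$\Delta_0$, so $N_{A_i}\subseteq V=\{\zero\}$. The points $\bx_1=\bw$
and $\bx_2=2\bw$ have robust objective zero on their respective data
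sets. Two points with objective zero differ by an element of
$N_{A_i}$, so these are the only robust solutions. The inequalities
(\ref{eq.crossed}) read $\ell(\zero)<\ell(\by)$ and
$\ell(\tfrac32\by)<\ell(2\by)$. Both are true, contradicting
(\ref{eq.H}).

Thus $W=\{\zero\}$, and $\max_{\Delta\in\U}\|(\Delta-\Delta_0)\bx\|_2$
is a norm of $\bx$. On a sublevel set of $\varphi$, the vectors
$\bz-\Delta\bx$ are bounded uniformly in $\Delta$. Taking differences
bounds $\bx$, and then $\bz$ is bounded too.
\end{proof}

For $\bp\in\R^m\setminus\{\zero\}$ define
\[
F_\bp(\bz,\tau)\triangleq\min\{\varphi(\bz,\bx)\,|\,\bp^\top\bx=\tau\}.
\]
By Lemma~\ref{lem.compact} the minimum is attained and
$F_\bp(\cdot,\tau)$ has compact sublevel sets. Moreover, $F_\bp$ is
finite and jointly convex, hence continuous. A large rank-one design
nearly fixes $\bp^\top\bx$ while letting the residual move along a
line. The next lemma uses two such designs with opposite signs.

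\begin{lemma}\label{lem.steep}
Fix $\bp$ and $\tau$. If the restriction of $F_\bp(\cdot,\tau)$ to a
line has a unique minimizer $\bz_0$, then $\bz_0$ minimizes $\ell$ on
that line.
\end{lemma}
\begin{proof}
Otherwise we can write the line as $\bz_0+\R\bv$ with
$\ell(\bz_0+\bv)<\ell(\bz_0)$. For $M>0$, put
$s(\bx)\triangleq M(\bp^\top\bx-\tau)$ and define two data sets by
\[
\bb_1-A_1\bx=\bz_0+s(\bx)\bv,\qquad
\bb_2-A_2\bx=\bz_0+\big(1-s(\bx)\big)\bv\qquad\mbox{for all }\bx.
\]
Let $\bx_1,\bx_2$ be any robust solutions. Then $s(\bx_1)$ and
$1-s(\bx_2)$ minimize, respectively, the convex functions
\[
t\mapsto F_\bp\Big(\bz_0+t\bv,\ \tau+\frac tM\Big),\qquad
t\mapsto F_\bp\Big(\bz_0+t\bv,\ \tau+\frac{1-t}M\Big).
\]
As $M\to\infty$, both converge pointwise to $F_\bp(\bz_0+t\bv,\tau)$,
whose only minimizer is $t=0$. Given $\varepsilon>0$, for large $M$
both functions are larger at $\pm\varepsilon$ than at $0$, so all
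their minimizers lie in $(-\varepsilon,\varepsilon)$. Hence
$s(\bx_1)\to0$ and $s(\bx_2)\to1$, uniformly over the choice of
solutions.

It follows that the residuals $\bb_1-A_1\bx_1$ and $\bb_2-A_2\bx_2$
tend to $\bz_0$, while the exchanged residuals $\bb_1-A_1\bx_2$ and
$\bb_2-A_2\bx_1$ tend to $\bz_0+\bv$. So the data sets are
$\ell$-crossed for large $M$. By Lemma~\ref{lem.compact}, this
contradicts (\ref{eq.H}).
\end{proof}

The following geometric fact is where $n\geq2$ is used. Its proof is
in Appendix~\ref{app.tangent}.

\begin{lemma}\label{lem.tangent}
Let $f:\R^n\to\R$ be convex with compact sublevel sets. Suppose that
whenever $f$ has a unique minimizer on a line, that point minimizes
the loss $\ell$ on the line. Then $\ell(\bz')\leq\ell(\bz)$ implies
$f(\bz')\leq f(\bz)$.
\end{lemma}

\begin{lemma}\label{lem.monotone}
If $g(\bz')\leq g(\bz)$, then $\varphi(\bz',\bx)\leq\varphi(\bz,\bx)$
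for every $\bx$.
\end{lemma}
\begin{proof}
We have
\[
\varphi(\bz,\bx)=\max_{\bp\neq\zero}F_\bp(\bz,\bp^\top\bx).
\]
Indeed, each term on the right is at most $\varphi(\bz,\bx)$. Equality
holds if $\bp$ is a subgradient of $\varphi(\bz,\cdot)$ at $\bx$, and
it holds for every $\bp$ if $\zero$ is a subgradient.
Lemmas~\ref{lem.steep} and~\ref{lem.tangent} therefore give
\begin{equation}\label{eq.ellmono}
\ell(\bz')\leq\ell(\bz)\quad\Longrightarrow\quad
\varphi(\bz',\bx)\leq\varphi(\bz,\bx)\quad\mbox{for all }\bx.
\end{equation}
It remains to show that $g(\bz')\leq g(\bz)$ implies
$\ell(\bz')\leq\ell(\bz)$. If not, the open set
$\{\bw\,|\,\ell(\bz)<\ell(\bw)<\ell(\bz')\}$ is non-empty. Since
$\varphi(\cdot,\zero)=g$, (\ref{eq.ellmono}) shows that on this set
$g(\bz)\leq g(\bw)\leq g(\bz')\leq g(\bz)$. But a loss is not constant
on an open set.
\end{proof}

\subsection{From Level Sets to an Additive Penalty}
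Successive disturbances add, and their order does not matter. This
forces additivity, and completes the proof of
Proposition~\ref{prop.crossed}.

\begin{lemma}\label{lem.semigroup}
Condition (b) of Theorem~\ref{thm.main} holds.
\end{lemma}
\begin{proof}
Let $K_\bx\triangleq\conv(-\U\bx)$, so that
$\varphi(\bz,\bx)=\max_{\by\in K_\bx}g(\bz+\by)$. The range of $g$ is
$[0,\infty)$. By Lemma~\ref{lem.monotone}, there are non-decreasing
functions $\Phi_\bx:[0,\infty)\to[0,\infty)$ with
$\varphi(\bz,\bx)=\Phi_\bx(g(\bz))$.

{\bf Step 1}: We derive the formula (\ref{eq.split}). For all
$\bx,\bx'$,
\[
\max_{\by\in K_\bx+K_{\bx'}}g(\bz+\by)
=\max_{\by'\in K_{\bx'}}\Phi_\bx\big(g(\bz+\by')\big)
=\Phi_\bx\big(\Phi_{\bx'}(g(\bz))\big).
\]
The left side is symmetric in $\bx$ and $\bx'$. Also
$K_{s\bx}+K_{t\bx}=K_{(s+t)\bx}$ for $s,t\geq0$, by convexity of
$K_\bx$. Hence
\begin{equation}\label{eq.semigroup}
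\Phi_\bx\circ\Phi_{\bx'}=\Phi_{\bx'}\circ\Phi_\bx,\qquad
\Phi_{s\bx}\circ\Phi_{t\bx}=\Phi_{(s+t)\bx}.
\end{equation}
Fix $\bx_0\neq\zero$ and let
$\psi(t)\triangleq\Phi_{t\bx_0}(0)=\varphi(\zero,t\bx_0)$. This
function is convex and vanishes at $0$. It is positive for $t>0$,
since $\bx_0\notin V$. So it is a continuous increasing bijection of
$[0,\infty)$. Define
\[
d(\bz)\triangleq\psi^{-1}\big(g(\bz)\big),\qquad
h(\bx)\triangleq\psi^{-1}\big(\Phi_\bx(0)\big)\geq0.
\]
The second identity in (\ref{eq.semigroup}) gives
$\Phi_{t\bx_0}(\psi(s))=\psi(s+t)$. The first then gives
\begin{equation}\label{eq.shift}
\Phi_\bx(\psi(t))=\Phi_\bx\big(\Phi_{t\bx_0}(0)\big)
=\Phi_{t\bx_0}\big(\psi(h(\bx))\big)=\psi\big(h(\bx)+t\big).
\end{equation}
Taking $t=d(\bz)$ yields (\ref{eq.split}), and with it
(\ref{eq.additive}).

{\bf Step 2}: We show that $d$ is convex, and thus a loss. Write
$K=K_{\bx_0}$. Since $h(t\bx_0)=t$, (\ref{eq.additive}) says that
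$\max_{\by\in tK}d(\bz+\by)=d(\bz)+t$ for $t\geq0$. Take
$\bz_1,\bz_2$, $\theta\in[0,1]$ and $T\geq\max_i d(\bz_i)$, and put
$t_i=T-d(\bz_i)$. The set $\{d\leq T\}$ is a sublevel set of $g$, so
it is convex. It contains $\bz_1+t_1K$ and $\bz_2+t_2K$, and hence
also
\[
\theta\bz_1+(1-\theta)\bz_2+\big(\theta t_1+(1-\theta)t_2\big)K.
\]
Therefore
$d(\theta\bz_1+(1-\theta)\bz_2)+\theta t_1+(1-\theta)t_2\leq T$, which
is the convexity inequality.

{\bf Step 3}: We show that $h$ is sublinear. It is convex, because
$h(\bx)=\max_{\Delta\in\U}d(-\Delta\bx)$. By (\ref{eq.semigroup}) and
(\ref{eq.shift}), $h((s+t)\bx)=h(s\bx)+h(t\bx)$ for $s,t\geq0$. By
continuity, $h(t\bx)=th(\bx)$.
\end{proof}

\section{Norm Losses and Lasso}\label{sec.norm}
When the loss is a norm, Theorem~\ref{thm.main} reduces to a test on
the extreme points of the dual ball. Define the seminorm
\[
\bar h(\bx)\triangleq\max_{\Delta\in\U}\|\Delta\bx\|.
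\]
It appears in \cite{BC} as the penalty in a general upper bound on the
robust objective.

\begin{corollary}\label{cor.norm}
Let $g=\|\cdot\|$ be a norm. The following are equivalent:
\begin{enumerate}
\item[(i)] $(g,\U)$ is regularizing;
\item[(ii)] $\varphi(\bz,\bx)=\|\bz\|+\bar h(\bx)$ for all $\bz,\bx$;
\item[(iii)] for each $\bx$, $\sigma(\bu,\bx)$ takes the same value at
all extreme points $\bu$ of the dual unit ball.
\end{enumerate}
\end{corollary}
\begin{proof}
The case $\U=\{0\}$ is trivial. Otherwise, under (i), the function
$\psi$ in Remark~\ref{rem.psi} is linear, so we may take $d=g$.
Setting $\bz=\zero$ identifies $h$ with $\bar h$, which gives (ii).
The gradients of a norm are exactly the exposed points of the dual
ball, and these form a dense subset of its extreme points
\cite[Corollary~25.1.3 and Theorem~18.6]{Rockafellar}. Since $\sigma$
is continuous, (iii) is condition (c) with $d=g$. The proof of
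Theorem~\ref{thm.main} shows that (ii) implies this condition, and
that it implies (i).
\end{proof}

Suppose, for instance, that the loss is the $\ell^p$ norm and that for
each $\bx\neq\zero$ the set $\U\bx$ is an $\ell^q$ ball of positive
radius centered at the origin. All three families of matrix balls in
\cite{BC} are of this kind. Then $\sigma(\bu,\bx)$ is proportional to
the dual $\ell^q$ norm of $\bu$, and (iii) holds exactly when $p=q$ or
$p\in\{1,\infty\}$. This recovers the classification in \cite{BC}. In
all the remaining cases we get a stronger conclusion: every loss and
every penalty, however tuned, miss the robust solutions on an open set
of data.

Adversarial training of least squares bounds each row of $\Delta$ in a
norm \cite{RZBS}. This is the case $p=2$, $q=\infty$. Least squares
over a Wasserstein ball of order $q\in[2,\infty]$, with fixed
responses, is the case $p=2$ with that value of $q$, by the formula in
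\cite[Theorem~1]{SVR}. Thus among these estimators only the one with
$q=2$ is a regularization method.

We can now give the converse of (\ref{eq.xcm}). Fix weights $c_i>0$
and let $\|\bx\|_c\triangleq\sum_ic_i|x_i|$. For $\kappa\geq0$, put
\begin{align*}
\U_\kappa&\triangleq\big\{(\bd_1,\dots,\bd_m)\,\big|\,
\|\bd_i\|_2\leq\kappa c_i,\ i=1,\dots,m\big\},\\
\mathcal{R}_\kappa&\triangleq\big\{(\kappa c_1s_1\bu,\dots,\kappa c_ms_m\bu)\,\big|\,
\|\bu\|_2=1,\ \bs\in\{-1,1\}^m\big\}.
\end{align*}

\begin{theorem}\label{thm.lasso}
Let $g=\|\cdot\|_2$. The following are equivalent:
\begin{enumerate}
\item[(i)] for every data set, some robust solution is on the Lasso
path, that is, the $(\|\cdot\|_2,\|\cdot\|_c)$-path;
\item[(ii)] there is $\kappa\geq0$ with
$\varphi(\bz,\bx)=\|\bz\|_2+\kappa\|\bx\|_c$ for all $\bz,\bx$;
\item[(iii)] there is $\kappa\geq0$ with
$\mathcal{R}_\kappa\subseteq\U\subseteq\U_\kappa$.
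\end{enumerate}
\end{theorem}
\begin{proof}
That (iii) implies (ii) is the argument of \cite{XCM}. The triangle
inequality on $\U_\kappa$ gives the upper bound. It is attained in
$\mathcal{R}_\kappa$ by choosing $\bu$ with $\bz=\|\bz\|_2\bu$ and
$\bs$ with $s_ix_i=-|x_i|$.

Assume (ii). Taking $\bz=\zero$ and $\bx=\be_i$ gives
$\U\subseteq\U_\kappa$. Next take a unit vector $\bz=\bu$ and
$\bx=-\bs$ with $\bs\in\{-1,1\}^m$. Then some $\Delta\in\U$ satisfies
$\|\bu+\sum_is_i\bd_i\|_2=1+\kappa\sum_ic_i$. Equality in the triangle
inequality forces $s_i\bd_i=\kappa c_i\bu$ for all $i$. Hence
$\mathcal{R}_\kappa\subseteq\U$.

Clearly (ii) implies (i). The converse is proved in
Appendix~\ref{app.lasso}.
\end{proof}

So the feature-wise set of \cite{XCM} is the largest uncertainty set
that gives Lasso with a given coefficient. The rank-one matrices used
in the proof there form the smallest one.

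\section{General Loss Functions}\label{sec.loss}
Theorem~\ref{thm.main} extends (\ref{eq.xcm}) beyond norms. For the
set $\U_1$ we have $\sigma(\bu,\bx)=\|\bu\|_2\|\bx\|_c$. Hence
$(g,\U_1)$ is regularizing exactly when $g$ is a continuous strictly
increasing function of a loss $d$ that solves the eikonal equation
$\|\nabla d\|_2=1$ wherever it is differentiable. One solution is
\[
d(\bz)=\max\big\{\|\bz\|_\infty,\ (\|\bz\|_1-1)/\sqrt n\big\}.
\]
Its small sublevel sets are cubes and its large ones are not, so it is
not a function of any norm. The next theorem shows that such examples
must have kinks.

\begin{theorem}\label{thm.smooth}
Let $g$ be differentiable on $\R^n\setminus\{\zero\}$ and let
$\U\neq\{0\}$. Then $(g,\U)$ is regularizing if and only if $g$ is a
strictly increasing function of a norm and, for each $\bx$, the set
$\conv(\U\bx)$ is a ball of that norm centered at the origin
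(possibly of radius zero).
\end{theorem}
\begin{proof}
If $\conv(\U\bx)$ is such a ball, its radius is $\bar h(\bx)$ and
$\max_{\Delta}\|\bz-\Delta\bx\|=\|\bz\|+\bar h(\bx)$. This proves
sufficiency.

Conversely, assume (b). Let $C_s\triangleq\{d\leq s\}$ and
$K_\bx\triangleq\conv(-\U\bx)$, and write $H_C$ for the support
function of a set $C$. If $h(\bx)=0$, then $K_\bx=\{\zero\}$. Take
$\bx$ with $t\triangleq h(\bx)>0$, which exists because
$\U\neq\{0\}$. By (\ref{eq.additive}), $\bz\in C_s$ if and only if
$\bz+K_\bx\subseteq C_{s+t}$, that is,
\begin{equation}\label{eq.erosion}
\bu^\top\bz+H_{K_\bx}(\bu)\leq H_{C_{s+t}}(\bu)
\qquad\mbox{for all unit vectors }\bu.
\end{equation}
Let $s>0$, fix a unit vector $\bu$, and let $\bz$ maximize
$\bu^\top\bz$ over $C_s$. Since $\bz$ is a boundary point,
compactness of the sphere shows that (\ref{eq.erosion}) is tight for
some unit vector $\bu'$. This $\bu'$ is an outer normal of $C_s$ at
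$\bz$. But $C_s$ is a sublevel set of $g$ at a positive level, and $g$
is differentiable at $\bz$, so the outer unit normal is unique. Thus
$\bu'=\bu$, and
\[
H_{C_s}(\bu)+H_{K_\bx}(\bu)=H_{C_{s+t}}(\bu).
\]
Letting $s\downarrow0$ gives $K_\bx=C_{h(\bx)}$. Scaling $\bx$ shows
that $C_t=tC_1$ for all $t>0$. Finally, $K_{-\bx}=-K_\bx$, so $-C_1$
is a positive multiple of $C_1$, and comparing volumes gives
$-C_1=C_1$. Therefore $d$ is a norm and $\conv(\U\bx)=h(\bx)C_1$.
\end{proof}

Most losses in use are sums over samples. For these we obtain a
complete list in the differentiable case. The last step below is
Bergson's classical argument on additive homothetic functions
\cite{Bergson}.

\begin{corollary}\label{cor.separable}
Let $g(\bz)=\sum_{j=1}^n\rho(z_j)$ be a loss, with $\rho$
differentiable. Then $(g,\U)$ is regularizing for some $\U\neq\{0\}$
if and only if $\rho(t)=\alpha|t|^p$ with $\alpha>0$ and $p>1$.
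\end{corollary}
\begin{proof}
For such $\rho$, bound each column of $\Delta$ in the $\ell^p$ norm and
apply Theorem~\ref{thm.smooth}. Conversely, by that theorem $\rho$ is
even and the sublevel sets of $g$ are dilates of one another. So
$\nabla g(\lambda\bz)$ is a positive multiple of $\nabla g(\bz)$ for
$\lambda>0$ and $\bz\neq\zero$. Taking $\bz=(t,1,0,\dots,0)^\top$
shows that $\chi\triangleq\rho'/\rho'(1)$ satisfies
$\chi(\lambda t)=\chi(\lambda)\chi(t)$ for $\lambda,t>0$. As $\chi$ is
positive and continuous on $(0,\infty)$, it is a power $t^{p-1}$.
Continuity of $\rho'$ at $0$ gives $p>1$.
\end{proof}

In particular, robust regression with the Huber, log-cosh or
asymmetric expectile loss is not a regularization method for any
non-zero uncertainty set.

\section{Approximation}\label{sec.approx}
When $(g,\U)$ is not regularizing, it is natural to ask how much is
lost by regularizing anyway. The bounds in \cite{BC} place the robust
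problem between two penalized problems whose coefficients can differ
by a power of $n$. In terms of the robust objective, however, the loss
is bounded by a constant whenever $\U=-\U$. For a norm $\|\cdot\|$,
let
\[
\gamma\triangleq\max_{\|\bv\|\leq1,\,\|\bw\|\leq1}
\frac{\|\bv+\bw\|+\|\bv-\bw\|}2\leq2.
\]
This constant is studied in \cite{BCP}. For the $\ell^p$ norm,
\[
\gamma\leq\gamma_p\triangleq2^{\max\{1/p,\,1-1/p\}}.
\]
This is trivial for $p\in\{1,\infty\}$. For $1<p<\infty$ it follows
from Clarkson's inequalities \cite{Clarkson}, which give
$\|\bv+\bw\|_p^k+\|\bv-\bw\|_p^k\leq2^k$ on the unit ball, with
$k=\max\{p,p/(p-1)\}$. The upper bound in the next theorem is
elementary. The point is that it cannot be improved by changing the
penalty.

\begin{theorem}\label{thm.approx}
\begin{enumerate}
\item[(i)] Let $g$ be a norm and $\U=-\U$. Every minimizer of
$\|\bb-A\bx\|+\bar h(\bx)$ has robust objective at most $\gamma$ times
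the robust optimum.
\item[(ii)] Let $g=\|\cdot\|_p$ with $1\leq p\leq\infty$, let
$m\geq2$ be a power of $2$, and let $n=m+1$. There are a set $\U=-\U$
and $m$ data sets, all with the same nominal loss function
$\bx\mapsto\|\bb-A\bx\|_p$, such that every $\bx\in\R^m$ has robust
objective at least $\gamma_p(1-1/m)$ times the robust optimum on at
least one of them.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Choose $\Delta\in\U$ with $\|\Delta\bx\|=\bar h(\bx)$. Both
$\bz+\Delta\bx$ and $\bz-\Delta\bx$ have norm at most
$\varphi(\bz,\bx)$. Their half-sum is $\bz$ and their half-difference
is $\Delta\bx$. Together with the triangle inequality, this gives
\[
\varphi(\bz,\bx)\leq\|\bz\|+\bar h(\bx)\leq\gamma\,\varphi(\bz,\bx),
\]
and the claim follows.

(ii) There are $\ell^p$ unit vectors $\bz_1,\dots,\bz_m\in\R^n$,
supported on the first $m$ coordinates, with
$\|\bz_i\pm\bz_j\|_p=2/\gamma_p$ for $i\neq j$. For $p\geq2$ take
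$\bz_i=\be_i$. For $p<2$ take the rows of a Hadamard matrix of order
$m$, multiplied by $m^{-1/p}$. Define
\[
\U=\big\{\pm\bz_j(\one-\be_j)^\top\,\big|\,j=1,\dots,m\big\},\qquad
A=2m\,\be_n\one^\top,\qquad \bb_i=2m\,\be_n+\bz_i.
\]
With $\tau=\one^\top\bx$, the nominal loss on $(A,\bb_i)$ is
$\|(1,\,2m(1-\tau))\|_p$, which does not depend on $i$. On this data
set the point $\bx=\be_i$ has robust objective
$\max\{1,2/\gamma_p\}=2/\gamma_p$.

For arbitrary $\bx$, the disturbances with $j=i$ show that the robust
objective on $(A,\bb_i)$ is at least
\[
\max\big\{2m|1-\tau|,\ 1+|\tau-x_i|\big\}.
\]
If $|1-\tau|\geq1/m$, this is at least $2$ for every $i$. Otherwise
$\tau>1-1/m$. The average of $\tau-x_i$ over $i$ is $\tau(1-1/m)$, so
for some $i$ the bound is at least $1+(1-1/m)^2\geq2(1-1/m)$. Dividing
by $2/\gamma_p$ proves the claim.
\end{proof}

Part (ii) applies to every estimator that sees the data only through
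the nominal loss function. This includes every penalty, even one
designed for $\U$, with a coefficient that is fixed or is computed
from that function. For least squares it includes every function of
$A^\top A$, $A^\top\bb$ and $\bb^\top\bb$, and the best
dimension-free factor is $\sqrt2$.

\section{Conclusion}
We have characterized the losses and uncertainty sets for which robust
regression is a regularization method. Allowing arbitrary penalties, a
change of loss and data-dependent tuning creates no new cases: either
the worst-case loss splits as in (\ref{eq.split}), or two data sets
already refute every penalty for a given loss. This yields the exact
range of the robust interpretation of Lasso in \cite{XCM}, and it
shows that adversarial training is a different estimator from any
penalized one.

The characterization concerns a fixed uncertainty set and all data
sets. It does not exclude agreement on special designs, such as those
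in \cite{RZBS}. It also assumes that the loss vanishes only at the
origin, so the $\varepsilon$-insensitive, hinge and logistic losses are
not covered.

\appendices

\section{Proof of Lemma~\ref{lem.tangent}}\label{app.tangent}
{\bf Lemma~\ref{lem.tangent}.} {\it Let $f:\R^n\to\R$ be convex with
compact sublevel sets. Suppose that whenever $f$ has a unique
minimizer on a line, that point minimizes the loss $\ell$ on the line.
Then $\ell(\bz')\leq\ell(\bz)$ implies $f(\bz')\leq f(\bz)$.}

\begin{proof}
Suppose that $f(\bz)<f(\bz')$. We show that $\ell(\bz)<\ell(\bz')$.
The set $Q\triangleq\{f\leq f(\bz')\}$ is compact and convex, with
$\bz$ in its interior and $\bz'$ on its boundary. Let $\Pi$ be any
two-dimensional affine plane through $\bz$, and let $Q'=Q\cap\Pi$.
This is a planar convex body with boundary $\partial Q\cap\Pi$.

{\bf Step 1}: We show that if $L\subseteq\Pi$ is a supporting line of
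$Q'$, then every point of $L\cap Q'$ minimizes $\ell$ on $L$. If
$L\cap Q'$ is a single point, it is the unique minimizer of $f$ on
$L$, and the hypothesis applies.

Otherwise $L\cap Q'$ is a segment $[\bw_1,\bw_2]$. Let $\bu$ be its
outer normal in $\Pi$, and let $\bv=\bw_1-\bw_2$. The boundary of $Q'$
has finite length, so it has at most countably many edges. Hence there
are $\varepsilon_k\downarrow0$ such that the supporting line $L_k$
with outer normal $\bu+\varepsilon_k\bv$ meets $Q'$ in a single point
$\bq_k$. From
\[
(\bu+\varepsilon_k\bv)^\top\bq_k\geq(\bu+\varepsilon_k\bv)^\top\bw_1,
\qquad\bu^\top\bq_k\leq\bu^\top\bw_1,
\]
we get $\bv^\top\bq_k\geq\bv^\top\bw_1$ and
$\bu^\top\bq_k\to\bu^\top\bw_1$. Thus $\bq_k\to\bw_1$. Each $\bq_k$
minimizes $\ell$ on $L_k$, and the direction of $L_k$ tends to that of
$L$. By continuity, $\bw_1$ minimizes $\ell$ on $L$. The same holds
for $\bw_2$, and by convexity for the whole segment.

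{\bf Step 2}: We show that $\ell$ is constant on $\partial Q$. Let
$\bw(t)$ parametrize the boundary of $Q'$ by arc length. Both $\bw(t)$
and $\ell(\bw(t))$ are Lipschitz. For almost every $t$ both are
differentiable and $\|\bw'(t)\|_2=1$, and then $\bw(t)+\R\bw'(t)$ is a
supporting line of $Q'$. By Step 1, for $\varepsilon$ of either sign,
\[
\ell(\bw(t+\varepsilon))
=\ell\big(\bw(t)+\varepsilon\bw'(t)\big)+o(\varepsilon)
\geq\ell(\bw(t))+o(\varepsilon).
\]
So the derivative of $\ell(\bw(t))$ vanishes almost everywhere, and
$\ell$ is constant on $\partial Q\cap\Pi$. Any two points of
$\partial Q$ lie in a common plane through $\bz$. Hence
$\ell=\ell(\bz')$ on all of $\partial Q$.

By convexity, $\ell\leq\ell(\bz')$ on $Q$. If equality held at the
interior point $\bz$, then $\ell$ would be constant on $Q$, which is
impossible for a loss. Therefore $\ell(\bz)<\ell(\bz')$.
\end{proof}

\section{Completion of the Proof of Theorem~\ref{thm.lasso}}\label{app.lasso}
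{\bf Theorem~\ref{thm.lasso}, (i) implies (ii).} {\it Let
$g=\|\cdot\|_2$. If every data set has a robust solution on the Lasso
path, then $\varphi(\bz,\bx)=\|\bz\|_2+\kappa\|\bx\|_c$ for some
$\kappa\geq0$.}

\begin{proof}
By Corollary~\ref{cor.norm}, $\varphi(\bz,\bx)=\|\bz\|_2+h(\bx)$,
where $h=\bar h$ is a seminorm with null space $V$. If $h$ is
identically zero, take $\kappa=0$. Assume from now on that it is not.

{\bf Step 1}: We show that $h$ is a norm. Suppose that $V$ contains a
unit vector $\bw$. Choose a non-zero $\bq\in V^\perp$ so small that
$|\bq^\top\bx|\leq h(\bx)/2$ for all $\bx$, and take
\[
A=\be_1\bw^\top+\be_2\bq^\top,\qquad\bb=\be_1+\be_2.
\]
The robust objective is at least
$|1-\bq^\top\bx|+h(\bx)\geq1+h(\bx)/2$, and it equals $1$ at $\bw$. So
every robust solution $\bx$ lies in $V$, satisfies $\bw^\top\bx=1$,
and has nominal loss $1$. Put $\eta=\|\bx\|_c/\|\bq\|_c>0$ and
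$\bx'=(1-\varepsilon)\bx+\varepsilon\eta\bq$. For small
$\varepsilon>0$ we have $\|\bx'\|_c\leq\|\bx\|_c$ and
\[
\|\bb-A\bx'\|_2^2
=\varepsilon^2+\big(1-\varepsilon\eta\|\bq\|_2^2\big)^2<1.
\]
Thus no robust solution is on the Lasso path, a contradiction.

{\bf Step 2}: We show that $h$ is a multiple of $\|\cdot\|_c$. Let
$h_*$ and $\nu$ be the dual norms of $h$ and $\|\cdot\|_c$. Let
$\bp\neq\zero$ be a point where both are differentiable, scaled so
that $h_*(\bp)=2$. Take $A=\be_1\bp^\top$ and $\bb=\be_1+\be_2$. The
minimum of $h$ on the hyperplane $\bp^\top\bx=\tau$ is $|\tau|/2$.
Hence, for a robust solution $\bx$, the value $\tau=\bp^\top\bx$
minimizes
\[
\sqrt{(1-\tau)^2+1}+|\tau|/2.
\]
This gives $\tau=1-1/\sqrt3$ and $h(\bx)=\tau/2$. In particular,
$\bx/h(\bx)$ maximizes $\bp^\top(\cdot)$ over the unit ball of $h$, so
it equals $\nabla h_*(\bp)$.

Choose the robust solution $\bx$ on the Lasso path. Since $\tau<1$, a
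small increase of $\bp^\top\bx$ lowers the nominal loss. By convexity
of the ball $\{\bx'\,|\,\|\bx'\|_c\leq\|\bx\|_c\}$, the point $\bx$
must therefore maximize $\bp^\top(\cdot)$ over that ball. So
$\bx/\|\bx\|_c=\nabla\nu(\bp)$, and
\[
\frac{\nabla h_*(\bp)}{h_*(\bp)}=\frac{\bx}{\tau}
=\frac{\nabla\nu(\bp)}{\nu(\bp)}.
\]
Equality of the outer terms is unaffected by scaling $\bp$. Thus
$\log(h_*/\nu)$ has zero gradient almost everywhere. It is even and
locally Lipschitz on $\R^m\setminus\{\zero\}$, so it is constant.
Taking dual norms gives $h=\kappa\|\cdot\|_c$.
\end{proof}

\end{document}
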